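# On the cohomology of vector fields with values in forms modulo exact forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal V_M$ be the Lie algebra of vector fields on a smooth $N$-manifold $M$, and let $\overline\Omega^p_M=\Omega^p_M/d\Omega^{p-1}_M$. We give a model for $H^q_c(\mathcal V_M,\overline\Omega^p_M)$ for all $M$, $p$ and $q$, built from the de Rham algebra and the Pontrjagin forms. For $q\le N$ it reduces to a truncated Weil algebra over $M$, and this range is sharp. In particular, for connected $M$ and $N\ge2$, the space $H^2_c(\mathcal V_M,\overline\Omega^1_M)$ is $H^3_{\rm dR}(M)\oplus\mathbb R^2$ if the first real Pontrjagin class vanishes, and $H^3_{\rm dR}(M)\oplus\mathbb R$ otherwise. This solves a problem of Billig and Neeb. We also settle their question on the algebraic analogue for Laurent polynomials.

*Keywords:* Lie algebra of vector fields, Gelfand–Fuks cohomology, abelian extension, Pontrjagin class, toroidal Lie algebra.

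&nbsp;

For a compact manifold $M$ and a simple Lie algebra $\mathfrak k$, the gauge algebra $C^\infty(M,\mathfrak k)$ has a natural central extension by $\overline\Omega^1_M$. For the circle this is the central extension underlying an affine Kac–Moody algebra, and its representation theory requires one to adjoin the vector fields together with the Virasoro cocycle. In higher dimensions the possible substitutes for that cocycle are the classes in $H^2_c(\mathcal V_M,\overline\Omega^1_M)$. On tori, two such classes were found by Eswara Rao–Moody and by Larsson ([EM94], [L99]).

Billig and Neeb [BN08] computed $H^2_c(\mathcal V_M,\overline\Omega^p_M)$ for compact connected parallelizable $M$. For $p=1$ and $N\geq2$ they obtained $H^3_M\oplus\mathbb R^2$, where $H^\bullet_M$ is de Rham cohomology. Their Problem 1 asks for this space on an arbitrary connected manifold. We show that, for $N\ge2$,
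$$
H^2_c(\mathcal V_M,\overline\Omega^1_M)\cong
\begin{cases}H^3_M\oplus\mathbb R^2&\text{if }p_1(M)=0\text{ in }H^4_M,\\ H^3_M\oplus\mathbb R&\text{otherwise,}\end{cases}
$$
and we give the cocycles explicitly (Theorem IV.5). No compactness, orientability or finiteness assumption is needed.

This is a special case of a result in all degrees. Theorem III.5 identifies $H^q_c(\mathcal V_M,\overline\Omega^p_M)$ with the cohomology of a complex that depends only on the de Rham algebra $\Omega_M$ and on the forms $\rho_k=\operatorname{Tr}K^k$, where $K$ is the curvature of a Riemannian metric. For $q\le N$ it yields
$$
H^q_c(\mathcal V_M,\overline\Omega^p_M)\cong H^{p+q}\Big(\Omega_M\otimes\Lambda(u_1,\dots,u_N)\otimes\mathbb R[c_1,\dots,c_N]/(\deg>2p)\Big),
$$
where $\deg c_k=2k$ and $du_k=c_k-\rho_k$. If $\dim H^\bullet_M<\infty$, then throughout the range $p+q<2N$ the cohomology is the tensor product of these spaces with $H^\bullet_c(\mathcal V_M,\mathbb R)$ (Theorem IV.1). Both ranges are sharp. Beyond them our answer is a complex rather than a list of dimensions, as is already the case for trivial coefficients.

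Billig and Neeb also left open the computation of $H^2(\operatorname{Der}A,\Omega^1(A)/dA)$ for the algebra $A$ of Laurent polynomials. The appendix shows that its dimension is $\binom N3+2$ for $N\ge 2$. Their question on divergence-free vector fields is not treated here.

Our model extends Haefliger's model for trivial coefficients ([Hae76], see also [BS77]), and the comparison map $\chi$ of Section II follows his construction. The case $p=0$, and coefficients in $\Omega^p_M$, were treated by Tsujishita [Tsu81] when $\dim H^\bullet_M<\infty$. For local cochains see [dWL83] and [Wi24]. The scaling argument in Section III is due to Bott, and covers that also cover all powers of $M$ are used in [HK18] and [Mi22]. What we add is control of the filtration by form degree throughout the comparison, which gives access to the non-tensorial modules $\overline\Omega^p_M$. The class $p_1$ is an analogous obstruction in [Br07]. Characteristic classes also index the central extensions of the dg Witt algebras in [GW26].

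### Notation and conventions

Manifolds are second countable, without boundary, and of dimension $N\ge1$. Spaces of sections carry the compact-open $C^\infty$-topology. We fix $0\le p\le N$. For a complex $E$, the subcomplex $E^{<p}\oplus dE^{p-1}$ is denoted $\tau_pE$. An *equivalence* is a continuous chain map that is invertible up to homotopy, with continuous inverse and homotopies.

Algebras are graded commutative differential algebras, $\Lambda V$ is the free graded commutative algebra on $V$, and the Koszul sign rule is in force. We use three facts from [FHT01, §§6, 14]:

- A relative Sullivan algebra $T\otimes\Lambda Z$ is a semifree $T$-module.
- Tensoring with a semifree module preserves quasi-isomorphisms.
- A quasi-isomorphism of semifree modules remains one after tensoring with any module.

## I. Chern–Weil cochains on vector fields

In this section we place the complexes for all $\overline\Omega^p_M$ inside one filtered algebra and construct characteristic cochains in it.

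**Lemma I.1.** (cf. [Beg87]) *The space $d\Omega^{p-1}_M$ is closed and complemented in $\Omega^p_M$. The complexes $\Omega_M$ and $\tau_p\Omega_M$ are equivalent to their cohomologies, which in each degree are topological products of copies of $\mathbb R$.*

**Proof.** A locally finite good cover, a partition of unity and the Poincaré operators give an equivalence of $\Omega_M$ with the real Čech complex in its product topology ([BT82, §§8, 9]; all operators there are continuous). The Čech complex is the dual of a complex of vector spaces. Dualizing a linear splitting of the latter, we obtain continuous chain maps $i:H^\bullet_M\to\Omega_M$, $r:\Omega_M\to H^\bullet_M$ and a continuous operator $h$ with
$$ri=\mathrm{id},\qquad \mathrm{id}-ir=dh+hd.$$
Then $dh$ is a projection onto the exact forms, and both $h$ and $ir$ preserve $\tau_p\Omega_M$. ∎

Let $U\subseteq M$ be open. The product Lie algebra $\mathcal V_U\times\mathcal V_M$ acts on $C^\infty(U)$ through its first factor. Let $\mathcal C(U)$ be the algebra of continuous cochains that are $C^\infty(U)$-linear in the arguments from that factor. Thus
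$$
\mathcal C^n(U)=\bigoplus_{q+j=n}C^q_c(\mathcal V_M,\Omega^j_U),\qquad D=d+\delta_0, \tag{1.1}
$$
where $\delta_0$ is the Chevalley–Eilenberg differential for the *trivial* action on forms.

Put $\hat X=(X|_U,X)$. For $\omega\in\mathcal C^{q+j}(U)$ define $\omega^{(j)}\in C^q_c(\mathcal V_M,\Omega^j_U)$ by
$$
\omega^{(j)}(X_1,\dots,X_q)(\xi_1,\dots,\xi_j)=\omega\big(\hat X_1,\dots,\hat X_q,(\xi_1,0),\dots,(\xi_j,0)\big).
$$
This is the component of form degree $j$ in (1.1), plus contractions of the components of higher form degree. Hence $\omega\mapsto(\omega^{(j)})_j$ is bijective. Since $X\mapsto\hat X$ is a homomorphism and $[\hat X,(\xi,0)]=([X,\xi],0)$, we have
$$
(D\omega)^{(j)}=\delta\omega^{(j)}\pm d\circ\omega^{(j-1)}, \tag{1.2}
$$
where $\delta$ is the differential for the action by *Lie derivatives*.

Let $F^j$ consist of all $\omega$ with $\omega^{(i)}=0$ for $i<j$. At $y\in U$, an element $\omega\in\mathcal C^n(U)$ defines an alternating form $\omega(y)$ on $T_yM\times\mathcal V_M$. It lies in $F^j$ if and only if each $\omega(y)$ vanishes whenever $n-j+1$ arguments lie in
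$$S_y=\{(X(y),X):X\in\mathcal V_M\}.$$
The $F^j$ are differential ideals with $F^iF^j\subseteq F^{i+j}$ and $F^{N+1}=0$.

Similarly, $F^j_x\subseteq C_c^\bullet(\mathcal V_M,\mathbb R)$ consists in degree $n$ of the cochains that vanish whenever $n-j+1$ arguments vanish at $x$. Evaluation of functions at $x\in U$ gives an algebra morphism $\mathrm{ev}_x:\mathcal C(U)\to C^\bullet_c(\mathcal V_M,\mathbb R)$ that maps $F^j$ into $F^j_x$.

**Lemma I.2.** *The map $\omega\mapsto[\omega^{(p)}]$ gives an exact sequence of complexes*
$$
0\to C^\bullet_c(\mathcal V_M,\tau_p\Omega_M)\to\mathcal C(M)/F^{p+1}\to C_c^{\bullet-p}(\mathcal V_M,\overline\Omega^p_M)\to0,
$$
*where the first term has differential $d+\delta_0$ and the last has differential $\delta$.*

**Proof.** The map is a chain map by (1.2), and it is onto by Lemma I.1. By the triangular relation between the two decompositions, the first term consists of those $\omega$ for which $\omega^{(j)}=0$ for $j>p$ and $\omega^{(p)}$ has exact values. It therefore maps bijectively onto the kernel. ∎

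**Definition I.3.** Let $R=\mathbb R[t_1,\dots,t_N]$ with $\deg t_k=2k$ and zero differential. For an $R$-algebra $\mathcal A$ put
$$
W_p(\mathcal A)=\mathcal A\otimes\Lambda(u_1,\dots,u_N)\otimes\mathbb R[c_1,\dots,c_N]/(\deg>2p),\qquad du_k=c_k-t_k .
$$
Here $\deg u_k=2k-1$, $\deg c_k=2k$, and only the last factor is truncated. The algebra $W_p(R)$ is semifree over $R$. It is the Koszul complex of the regular sequence $c_k-t_k$, so its cohomology is $R/R^{>2p}$.

Fix a Riemannian metric with Levi-Civita connection $\nabla$ and curvature $K$. We make $\Omega_M$ an $R$-algebra by $t_k\mapsto\rho_k=\operatorname{Tr}K^k$. Then $\rho_1=0$ and $[\rho_2]=-8\pi^2p_1(M)$. Put
$$\theta(X)=\mathcal L_X-\nabla_X=-\nabla X\in\Gamma(\operatorname{End}TM).$$
The formula $\nabla^s_{(\xi,X)}=\nabla_\xi+s\theta(X)$ defines connections on $TM$ along $\mathcal V_M\times\mathcal V_M$, with curvatures
$$K_s=K+sD^\nabla\theta+s^2\theta\wedge\theta.$$
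As $\nabla^1_{\hat X}=\mathcal L_X$ is a representation, $K_1(\hat X,\hat Y)=0$. Hence $\operatorname{Tr}K_1^k\in F^k$, which is Bott's vanishing argument. By the Bianchi identity and the usual transgression formula,
$$
\kappa(c_k)=\operatorname{Tr}K_1^k,\qquad \kappa(u_k)=k\int_0^1\operatorname{Tr}(\theta\wedge K_s^{k-1})\,ds \tag{1.3}
$$
defines a morphism of $\Omega_M$-algebras $\kappa:W_N(\Omega_M)\to\mathcal C(M)$. It induces morphisms $W_p(\Omega_M)\to\mathcal C(M)/F^{p+1}$, also written $\kappa$. The cochains (1.3) are differential operators, so they are compatible with restriction to open subsets.

## II. The model complex

We first make two choices that depend only on $N$ and $p$.

**Definition II.1.** Choose minimal relative Sullivan models ([FHT01, §14])
$$
T=R\otimes\Lambda V\xrightarrow{\ \simeq\ }W_N(R),\qquad P_p=T\otimes\Lambda Z_p\xrightarrow{\ \simeq\ }W_p(R)
$$
of $R\to W_N(R)$ and of $T\to W_p(R)$. These two maps are onto in cohomology, with kernels starting in degrees $2N+2$ and (for $p<N$) $2p+2$. The degreewise construction of minimal models therefore gives:

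- $V$ and $Z_p$ are finite-dimensional in each degree, and $Z_N=0$.
- $V$ lies in degrees $\ge2N+1$, and $Z_p$ lies in degrees $\ge2p+1$.
- For $p<N$, the map $d:Z_p^{2p+1}\to R^{2p+2}$ is bijective.

We also write $\kappa$ for the composites $T\to\mathcal C(M)$ and $P_p\to\mathcal C(M)/F^{p+1}$.

Let $\mathcal Y$ and $E$ be graded spaces that are Fréchet in each degree, with $\mathcal Y$ in negative and $E$ in non-negative degrees. Let $\operatorname{Pol}(\mathcal Y,E)$ be the graded space of $E$-valued polynomials, that is, of sums of continuous graded symmetric multilinear maps $\mathcal Y^k\to E$. Only finitely many $k$ occur in each degree. We omit $E$ if $E=\mathbb R$. With $\mathcal V_M[1]$ denoting $\mathcal V_M$ in degree $-1$, we have
$$\operatorname{Pol}(\mathcal V_M[1],E)=C_c^\bullet(\mathcal V_M,E),$$
and $\delta_0$ is the derivative along the quadratic vector field given by the bracket.

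Call an $R$-algebra $\mathcal A$ *admissible* if it is Fréchet, has continuous operations, and lies in degrees $0,\dots,N$. Then $\mathcal Y_{\mathcal A}=\mathcal A\otimes V^*$, with $V^*$ the graded dual, lies in degrees $\le-N-1$. Pairing with $v\in V$ gives a linear function $\mathbf v\in\operatorname{Pol}(\mathcal Y_{\mathcal A},\mathcal A)$ of degree $\deg v$. Let
$$\varepsilon:T\to\operatorname{Pol}(\mathcal Y_{\mathcal A},\mathcal A)$$
be the multiplicative $R$-linear map with $\varepsilon(v)=\mathbf v$.

The elements $\varepsilon(dv)-d\mathbf v$ are the components of a polynomial vector field of degree $1$ on $\mathcal Y_{\mathcal A}$. It has no constant term, for degree reasons. Let $\partial$ be the derivative along it, acting on every $\operatorname{Pol}(\mathcal Y_{\mathcal A},E)$. By construction $(d+\partial)\varepsilon=\varepsilon d$, so $\partial^2\mathbf v=0$. Since $\partial^2$ is the derivative along the vector field with components $\partial^2\mathbf v$, it vanishes. For a complex $E$ we give $\operatorname{Pol}(\mathcal Y_{\mathcal A},E)$ the differential $d+\partial$.

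**Lemma II.2.** *If a morphism $\mathcal A\to\mathcal A'$ of admissible algebras is an equivalence, then $\operatorname{Pol}(\mathcal Y_{\mathcal A'})\to\operatorname{Pol}(\mathcal Y_{\mathcal A})$ is a quasi-isomorphism.*

**Proof.** Give $v\in V$ the weight $\deg v-2>0$, and give $R$ weight $0$. By minimality $dv$ is decomposable, so each of its monomials has smaller weight than $v$. Total weight thus filters both complexes, finitely in each degree. On the associated graded complexes only the differentials of $\mathcal A$ and $\mathcal A'$ remain. There the given homotopies extend to $k$-linear forms one argument at a time, and averaging over permutations gives the claim for symmetric forms. ∎

Write $\mathcal Y_M=\mathcal Y_{\Omega_M}$. The algebra $\operatorname{Pol}(\mathcal Y_M)$ is Haefliger's model.

**Definition II.3.** For open $U\subseteq M$ put
$$
\mathcal M_p(U)=\operatorname{Pol}(\mathcal Y_M,\Omega_U)\otimes_TP_p,\qquad
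\overline{\mathcal M}_p=\mathcal M_p(M)\big/\operatorname{Pol}(\mathcal Y_M,\tau_p\Omega_M),
$$
where $T$ acts through $\varepsilon$. As a graded space, $\mathcal M_p(U)=\operatorname{Pol}(\mathcal Y_M,\Omega_U)\otimes\Lambda Z_p$.

The cochains $\kappa(v)$, $v\in V$, are the components of a polynomial map $\mathcal V_M[1]\to\mathcal Y_M$ of degree $0$ without constant term. Substituting it gives maps
$$\chi:\operatorname{Pol}(\mathcal Y_M,E)\to C^\bullet_c(\mathcal V_M,E),$$
natural in $E$ and compatible with products, with $\chi\varepsilon=\kappa$. We have
$$\chi(\partial\mathbf v)=\kappa(dv)-d\kappa(v)=\delta_0\chi(\mathbf v),$$
so the chain rule gives $\chi\partial=\delta_0\chi$ for every $E$. We obtain algebra morphisms
$$
\chi_p:\mathcal M_p(U)\to\mathcal C(U)/F^{p+1},\qquad a\otimes b\mapsto\chi(a)\kappa(b)|_U .
$$

## III. Cohomology in all degrees

We prove that $\chi_p$ is a quasi-isomorphism. The only result on Lie algebras of vector fields that we import is the following one.

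Let $\mathfrak w$ be the Lie algebra of formal vector fields on $\mathbb R^N$, and $L_0$ the subalgebra of fields vanishing at $0$. Let $J(X)$ be the Jacobian matrix of $X$, and put $E_j=\Lambda^j(\mathbb R^N)^*$.

**Theorem III.1.** (Gelfand–Fuks [GF70]; [Fu86, §2.2]; [BN08, Theorems A.2, B.2]) *The bigraded algebra $\bigoplus_{q,j}H^q_c(L_0,E_j)$ is*
$$\Lambda(\varphi_1,\dots,\varphi_N)\otimes\mathbb R[\psi_1,\dots,\psi_N]/(\text{monomials with }j>N),$$
*where $\varphi_k=\operatorname{Tr}\big(J(0)^{2k-1}\big)\in H_c^{2k-1}(L_0,E_0)$ and $\psi_k=\operatorname{Tr}\big((dJ(0))^k\big)\in H^k_c(L_0,E_k)$. The powers are products of cochains.*

Fix $x\in M$. For open $O\ni x$ put
$$
G(O)=\operatorname{Pol}(\mathcal Y_O)\otimes_TP_p,\qquad G'(O)=C^\bullet_c(\mathcal V_O,\mathbb R)/F_x^{p+1},
$$
where $T$ acts through $\mathrm{ev}_x\circ\varepsilon$. Define $\chi_x:G(O)\to G'(O)$ by $a\otimes b\mapsto\chi(a)\,\mathrm{ev}_x\kappa(b)$.

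**Lemma III.2.** *If $O$ has finitely many components, each diffeomorphic to $\mathbb R^N$, then $\chi_x$ is a quasi-isomorphism.*

**Proof.** Choose points $x_0=x,x_1,\dots,x_m$, one in each component.

*Step 1: formal vector fields.* The map $\mathrm{ev}_{x_i}\kappa$ kills the $t_k$, and its values depend only on jets at $x_i$. In normal coordinates it is a morphism $W_N(\mathbb R)\to C^\bullet_c(\mathfrak w,\mathbb R)$, and $\theta(X)(x_i)=-J(X)(0)$.

Filter the source by giving $c_k$ filtration $k$. The associated graded algebra has zero differential. The $j$-th graded piece of the target is $C_c^{\bullet-j}(L_0,E_j)$.

On $L_0$ we have $K_s=(s^2-s)\theta\wedge\theta$, so $u_k$ maps to a non-zero multiple of $\varphi_k$. For $X\in L_0$ and a constant field $\xi$ we have $K_1(X,\xi)=-(\partial_\xi J(X))(0)$, so $c_k$ maps to a non-zero multiple of $\psi_k$. By Theorem III.1 the associated graded map is a quasi-isomorphism. Hence so is
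$$W_p(\mathbb R)\to C^\bullet_c(\mathfrak w,\mathbb R)/F^{p+1}\qquad\text{for every }p\le N. \tag{3.1}$$

*Step 2: passage to jets.* Taking jets at the $x_i$ embeds $C^\bullet_c(\mathfrak w^{m+1},\mathbb R)$ into $C^\bullet_c(\mathcal V_O,\mathbb R)$. We claim that this is a quasi-isomorphism modulo $F^{p+1}_x$.

Identify each component with $\mathbb R^N$, with origin $x_i$. Let $e$ be the Euler field on all components, and put $(\lambda_sX)(y)=s^{-1}X(sy)$. For a continuous $q$-cochain $\alpha$, the family $s^q\lambda_s^*\alpha$ extends smoothly to $s=0$. Taylor's formula gives
$$\lambda_s^*\alpha=\sum_{l=-q}^0s^l\alpha_l+s\,r(s).$$
Here $\alpha_l$ depends only on finite jets at the $x_i$, we have $\lambda_s^*\alpha_l=s^l\alpha_l$, and $r(s)$, $0\le s\le1$, is a continuous and equicontinuous family.

Thus $\Pi\alpha=\sum_l\alpha_l$ is a projection commuting with $\delta_0$ and $i_e$. Since $s\frac d{ds}\lambda_s^*=-(\delta_0i_e+i_e\delta_0)\lambda_s^*$, the operator
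$$h\alpha=-\int_0^1i_e\lambda_s^*\alpha\,\frac{ds}s$$
contracts $\ker\Pi$. Both $\Pi$ and $h$ preserve the formal cochains. They also preserve $F_x^{p+1}$, because $e(x)=0$ and $\lambda_s$ preserves vanishing at $x$. Both complexes therefore retract onto $\operatorname{im}\Pi$, compatibly with the filtration. This proves the claim.

*Step 3: the model.* Evaluation at the $x_i$ is an equivalence $\Omega_O\to\mathbb R^{m+1}$. Lemma II.2 gives a quasi-isomorphism
$$(\mathbb R\otimes_RP_p)\otimes(\mathbb R\otimes_RT)^{\otimes m}\to G(O).$$
Its composite with $\chi_x$ factors as
$$
(\mathbb R\otimes_RP_p)\otimes(\mathbb R\otimes_RT)^{\otimes m}\to W_p(\mathbb R)\otimes W_N(\mathbb R)^{\otimes m}\to C^\bullet_c(\mathfrak w^{m+1},\mathbb R)/F^{p+1}_x\to G'(O).
$$
These three maps are quasi-isomorphisms, by semifreeness over $R$, by (3.1) and by Step 2. ∎

**Proposition III.3.** *The map $\chi_x:G(M)\to G'(M)$ is a quasi-isomorphism.*

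**Proof.** By the kernel theorem, a continuous $k$-linear form on spaces of sections over $M$ is a compactly supported distributional section over $M^k$. Each homogeneous part of $G(M)$ is therefore a finite direct sum of modules over the rings $\mathcal S_k$ of symmetric smooth functions on $M^k$, for various $k$.

Likewise $G'(M)^k$ is an $\mathcal S_k$-module. Indeed, the fields vanishing at $x$ form a $C^\infty(M)$-module. So $F_x^{p+1}$ is stable under $C^\infty(M)^{\otimes k}$ in the sense that the defining vanishing condition is preserved, and by density it is stable under $\mathcal S_k$.

For any of these modules $B$ and a symmetric open set $\Delta\subseteq M^k$, let $B_\Delta$ consist of the elements fixed by some function in $\mathcal S_k$ with compact support in $\Delta$. Products of such functions and symmetric partitions of unity give
$$
B_\Delta\cap B_{\Delta'}=B_{\Delta\cap\Delta'},\qquad B_\Delta+B_{\Delta'}=B_{\Delta\cup\Delta'},\qquad B_{M^k}=B. \tag{3.2}
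$$
Restriction of sections from $M$ to $O$ has dense image, also for vector fields vanishing at $x$. Hence $G(O)$ and $G'(O)$ are subcomplexes of $G(M)$ and $G'(M)$, compatibly with $\chi_x$. In each summand $B$ they equal $B_{O^k}$.

Consider the finite disjoint unions of small geodesically convex balls that contain $x$, and let $\mathfrak O$ be the family of their finite intersections. Lemma III.2 applies to every member of $\mathfrak O$ ([BT82, Theorem 5.1]), and every finite subset of $M$ lies in a member. For $O_1,\dots,O_m\in\mathfrak O$ with $m\geq2$, (3.2) gives an exact sequence
$$
0\to\sum_{i<m}G(O_i\cap O_m)\to\Big(\sum_{i<m}G(O_i)\Big)\oplus G(O_m)\to\sum_{i\le m}G(O_i)\to0,
$$
and the same sequence for $G'$. By induction on $m$ and the five lemma, $\sum_iG(O_i)\to\sum_iG'(O_i)$ is a quasi-isomorphism for every finite family in $\mathfrak O$.

A compact subset of $M^k$ is covered by finitely many $O^k$ with $O\in\mathfrak O$. By (3.2), $G(M)$ and $G'(M)$ are therefore the directed unions of these finite sums. Cohomology commutes with directed unions. ∎

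**Lemma III.4.** *If $U$ is a sufficiently small coordinate ball around $x$, then $\mathrm{ev}_x:\mathcal C(U)/F^{p+1}\to G'(M)$ is a quasi-isomorphism.*

**Proof.** In a chart centred at $x$, put $\phi_y(z)=z+\beta(z)y$, where $\beta$ is a bump function equal to $1$ near $x$. For $y$ in a small ball $U$ these maps extend to diffeomorphisms of $M$ with $\phi_y(x)=y$ and $\phi_x=\mathrm{id}$.

An element of $\mathcal C^n(U)$ is a smooth map $U\times(\mathbb R^N\times\mathcal V_M)^n\to\mathbb R$ that is alternating and multilinear in the last $n$ variables. It can thus be evaluated, pointwise in $y$, on the vector fields $(\xi(y),X_y)$ on $U\times M$ that project to $U$. The Chevalley–Eilenberg formula for $D$ remains valid for these fields, because the $y$-derivatives of $X_y$ in its two sums cancel.

The diffeomorphism $(y,z)\mapsto(y,\phi_y(z))$ preserves this Lie algebra and its action on $C^\infty(U)$. It acts pointwise by
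$$g_y(\xi,X)=\big(\xi,\ (\phi_y)_*X+(\partial_\xi\phi_y)\circ\phi_y^{-1}\big).$$
Hence $(g^*\omega)(y)=g_y^*\omega(y)$ defines an automorphism of the complex $\mathcal C(U)$, and $\mathrm{ev}_xg^*=\mathrm{ev}_x$.

Since $\partial_\xi\phi_y(x)=\xi$, we have $g_y(\xi,X)\in S_y$ if and only if $X(x)=0$. So $g^*F^{p+1}$ consists of the elements whose components in $C^q_c(\mathcal V_M,\Omega_U)$ vanish whenever $q-p$ arguments vanish at $x$. The Poincaré homotopy of $\Omega_U$, applied to the values of cochains, preserves this condition. The assertion follows. ∎

**Theorem III.5.** *For every manifold $M$, the map $\chi_p:\mathcal M_p(M)\to\mathcal C(M)/F^{p+1}$ is a quasi-isomorphism. It induces isomorphisms*
$$H^{p+q}(\overline{\mathcal M}_p)\cong H^q_c(\mathcal V_M,\overline\Omega^p_M)\qquad\text{for all }q.$$

**Proof.** The assignments $U\mapsto\mathcal M_p(U)$ and $U\mapsto\mathcal C(U)/F^{p+1}$ are complexes of sheaves, bounded below. In each degree they are sheaves of $C^\infty$-modules, hence fine. It therefore suffices to prove the first assertion on stalks.

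Let $U$ be a small ball around $x$. The Poincaré lemma and the semifreeness of $P_p$ over $T$ show that $\mathrm{ev}_x:\mathcal M_p(U)\to G(M)$ is a quasi-isomorphism. Since $\mathrm{ev}_x\chi_p=\chi_x\mathrm{ev}_x$, the first assertion follows from Proposition III.3 and Lemma III.4.

For $p=N$, Proposition III.3 says that $\chi:\operatorname{Pol}(\mathcal Y_M)\to C^\bullet_c(\mathcal V_M,\mathbb R)$ is a quasi-isomorphism. The same then holds with values in any product of copies of $\mathbb R$. By Lemma I.1 it holds with values in $\tau_p\Omega_M$, for every $p$. Lemma I.2 and the five lemma complete the proof. ∎

**Corollary III.6.** *Let $\mathcal A\to\Omega_M$ be a quasi-isomorphism of admissible algebras with $\dim\mathcal A<\infty$. Then $H^q_c(\mathcal V_M,\overline\Omega^p_M)$ is the cohomology in degree $p+q$ of the degreewise finite-dimensional complex*
$$\big(\operatorname{Pol}(\mathcal Y_{\mathcal A},\mathcal A)\otimes_TP_p\big)\big/\operatorname{Pol}(\mathcal Y_{\mathcal A},\tau_p\mathcal A).$$

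**Proof.** By Lemma I.1, $\mathcal A\to\Omega_M$ is an equivalence. With Lemma II.2 we obtain $T$-linear quasi-isomorphisms
$$\operatorname{Pol}(\mathcal Y_M,\Omega_M)\to\operatorname{Pol}(\mathcal Y_{\mathcal A},\Omega_M)\leftarrow\operatorname{Pol}(\mathcal Y_{\mathcal A},\mathcal A).$$
They restrict to quasi-isomorphisms of the subcomplexes with truncated values. Tensor with $P_p$ and pass to the quotients. ∎

For compact symmetric spaces, including tori and compact Lie groups, one can take for $\mathcal A$ the algebra of invariant forms, which is isomorphic to $H^\bullet_M$.

## IV. Closed formulas and explicit cocycles

In this section $M$ is connected. For $q\ge0$ put $\Gamma^q_p=H^{p+q}(W_p(\Omega_M))$. Lemma I.2 gives a map
$$\gamma:\Gamma^q_p\to H^q_c(\mathcal V_M,\overline\Omega^p_M),\qquad[w]\mapsto[\kappa(w)^{(p)}].$$

**Theorem IV.1.** (a) *The map $\gamma$ is bijective for $q\le N$.*

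(b) *If $\dim H^\bullet_M<\infty$, then the product map*
$$\bigoplus_{a+b=q}H^a_c(\mathcal V_M,\mathbb R)\otimes\Gamma^b_p\to H^q_c(\mathcal V_M,\overline\Omega^p_M)$$
*is bijective for $p+q<2N$ and injective for $p+q=2N$.*

**Proof.** Put $\mathcal N=(\Omega_M\otimes_RP_p)/\tau_p\Omega_M$. By Definition II.1 this complex lies in degrees $\ge p$. The map $\Omega_M\otimes_RP_p\to W_p(\Omega_M)$ is a quasi-isomorphism, and $\tau_p\Omega_M$ has no cohomology in degrees $\ge p$. Hence $H^{p+q}(\mathcal N)=\Gamma^q_p$ for $q\ge0$.

Passing from $\otimes_R$ to $\otimes_T$ gives a chain map
$$\mu:\operatorname{Pol}(\mathcal Y_M,\mathcal N)\to\overline{\mathcal M}_p.$$
As $V$ starts in degree $2N+1$, this map is bijective in degrees $\le2N$. It is therefore bijective on $H^n$ for $n<2N$ and injective on $H^{2N}$.

(a) The source of $\mu$ is the direct sum of $\mathcal N$ and the subcomplex of polynomials without constant term. The latter lies in degrees $\ge N+1+p$. Together with Theorem III.5 this proves (a), except when $p=q=N$. In that case the source of $\mu$ is zero in degree $2N$, hence so is its target, and both sides vanish.

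(b) By Lemma I.1, the map $\operatorname{Pol}(\mathcal Y_M)\otimes E\to\operatorname{Pol}(\mathcal Y_M,E)$ is a quasi-isomorphism for $E=\Omega_M$ and $E=\tau_p\Omega_M$. By semifreeness it is one for $E=\Omega_M\otimes_RP_p$, and hence for $E=\mathcal N$. Now use the Künneth formula, Theorem III.5 and the multiplicativity of $\chi_p$. ∎

**Remark IV.2.** Both ranges are sharp.

For the torus $M=\mathbb T^N$ one has $H^{N+1}_c(\mathcal V_M,\mathbb R)\ne0$ ([BN08, Corollary D.8]) and $\Gamma^0_p=H^p_M\ne0$. By (b), $\gamma$ is not onto for $q=N+1$ and any $p<N$.

For $M=\mathbb R^N$ and $1\le p<N$, Corollary III.6 with $\mathcal A=\mathbb R$ gives an exact sequence
$$
0\to\Gamma_p^{2N-p}\to H_c^{2N-p}(\mathcal V_M,\overline\Omega^p_M)\to H^{2N+1}(W_N(\mathbb R))\to H^{2N+1}(W_p(\mathbb R)).
$$
The last map kills the non-zero Godbillon–Vey class $[u_1c_1^N]$. Since $H^a_c(\mathcal V_M,\mathbb R)=H^a(W_N(\mathbb R))=0$ for $0<a\le2N$, the map in (b) is not onto for $p+q=2N$.

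**Corollary IV.3.** *If all real Pontrjagin classes of $M$ vanish and $q\le N$, then*
$$H^q_c(\mathcal V_M,\overline\Omega^p_M)\cong\bigoplus_iH^i_M\otimes H^{p+q-i}(W_p(\mathbb R)).$$

**Proof.** Write $\rho_k=d\eta_k$. The generators $u_k+\eta_k$ identify $W_p(\Omega_M)$ with $\Omega_M\otimes W_p(\mathbb R)$. ∎

In general, the first classes not coming from closed forms correspond to polynomial relations among the classes $[\rho_k]$. For closed forms, $\gamma$ is the map $\omega\mapsto[i_{X_q}\cdots i_{X_1}\omega]$ of [Ne06].

**Theorem IV.4.** (a) *For $q\le p$, the map $H^{p+q}_M\to H^q_c(\mathcal V_M,\overline\Omega^p_M)$ is bijective.*

(b) *For $p<N$ there is an exact sequence*
$$0\to H^{2p+1}_M\to H^{p+1}_c(\mathcal V_M,\overline\Omega^p_M)\to R^{2p+2}\to H^{2p+2}_M,$$
*whose last map is $f\mapsto[f(\rho_1,\dots,\rho_N)]$. If $w\in W_p(R)$ satisfies $dw=f$, and $f(\rho)=d\eta$, then $\gamma[w-\eta]$ maps to $f$.*

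**Proof.** By Theorem IV.1(a) we may compute in $\Omega_M\otimes_RP_p$. In degrees $\le2p$ this algebra coincides with $\Omega_M$, which gives (a).

Let $z_i$ be a basis of $Z_p^{2p+1}$, so that $f_i=dz_i$ is a basis of $R^{2p+2}$. An element of degree $2p+1$ has the form $\sum a_iz_i-\eta$ with functions $a_i$. It is closed exactly when the $a_i$ are constant and $\sum a_if_i(\rho)=d\eta$. The coboundaries are the exact forms. This gives the sequence.

The image of $\sum a_iz_i$ in $W_p(R)$ is a primitive of $\sum a_if_i$. Any two primitives differ by a coboundary, because $W_p(R)$ has no odd cohomology. This gives the last assertion. ∎

### The second cohomology

Let $\operatorname{div}X=-\operatorname{Tr}\theta(X)$ be the Riemannian divergence, and put
$$\sigma_1(X,Y)=[\operatorname{div}X\cdot d\operatorname{div}Y].$$
If $p_1(M)=0$ in $H^4_M$, choose $\eta$ with $d\eta=\operatorname{Tr}K^2$ and put
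$$
\sigma_2(X,Y)=\Big[2\operatorname{Tr}\big(\theta(X)\,i_YK-\theta(Y)\,i_XK-\theta(X)\nabla\theta(Y)\big)+i_Yi_X\eta\Big].
$$

**Theorem IV.5.** *Let $M$ be any connected manifold of dimension $N\ge2$. Then*
$$
H^2_c(\mathcal V_M,\overline\Omega^1_M)=
\begin{cases}H^3_M\oplus\mathbb R[\sigma_1]\oplus\mathbb R[\sigma_2]&\text{if }p_1(M)=0\text{ in }H^4_M,\\ H^3_M\oplus\mathbb R[\sigma_1]&\text{otherwise,}\end{cases}
$$
*and the classes $[\sigma_i]$ are non-zero. Moreover, $H^2_c(\mathcal V_M,\overline\Omega^0_M)\cong H^2_M\oplus H^1_M$, and $H^2_c(\mathcal V_M,\overline\Omega^p_M)\cong H^{p+2}_M$ for $p\ge2$.*

**Proof.** The case $p\ge2$ is Theorem IV.4(a). For $p=0$ we have $du_1=-\rho_1=0$ in $W_0(\Omega_M)$, so $\Gamma^2_0=H^2_M\oplus H^1_M[u_1]$.

For $p=1$ we apply Theorem IV.4(b). The space $R^4$ has basis $t_1^2,t_2$, with images $0$ and $-8\pi^2p_1(M)$ in $H^4_M$. In $W_1(R)$ we have
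$$d\big(u_1(c_1+t_1)\big)=-t_1^2,\qquad du_2=-t_2.$$
A basis of a complement of $H^3_M$ is therefore given by $\gamma[u_1c_1]$ and, if $p_1(M)=0$, by $\gamma[u_2+\eta]$.

It remains to evaluate these cochains on $(\hat X,\hat Y,(\xi,0))$. By (1.3),
$$
\kappa(u_1)=\operatorname{Tr}\theta,\qquad\kappa(c_1)=D\operatorname{Tr}\theta,\qquad\kappa(u_2)=\operatorname{Tr}\big(2\theta\wedge K+\theta\wedge D^\nabla\theta+\tfrac23\theta^3\big).
$$
The cochain $\theta$ vanishes on $(\xi,0)$, and $D^\nabla\theta(\hat Y,(\xi,0))=-\nabla_\xi\theta(Y)$. Hence
$$
\begin{aligned}
\kappa(u_1c_1)^{(1)}(X,Y)&=\operatorname{div}Y\,d\operatorname{div}X-\operatorname{div}X\,d\operatorname{div}Y,\\
\kappa(u_2)^{(1)}(X,Y)&=\operatorname{Tr}\big(2\theta(X)i_YK-2\theta(Y)i_XK-\theta(X)\nabla\theta(Y)+\theta(Y)\nabla\theta(X)\big).
\end{aligned}
$$
Modulo exact forms, $u_1c_1$ thus gives $-2\sigma_1$, and $u_2+\eta$ gives $\sigma_2$. ∎

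**Example IV.6.** Let $M$ be a closed connected oriented $4$-manifold. By the signature theorem, $\dim H^2_c(\mathcal V_M,\overline\Omega^1_M)$ is $b_3(M)+2$ if the signature vanishes, and $b_3(M)+1$ otherwise. It is $2$ for $\mathbb S^4$ and $1$ for $\mathbb{CP}^2$.

## Appendix. Laurent polynomial vector fields

Let $N\ge2$, $A=\mathbb C[z_1^{\pm1},\dots,z_N^{\pm1}]$, $\mathfrak d=\operatorname{Der}A$ and $\Omega=\Omega^\bullet(A)$. We work over $\mathbb C$ and impose no continuity or locality condition on cochains of $\mathfrak d$. Related work concerns trivial coefficients [HK18], extensions by tensor modules [Dz96], and cochains that are differential operators [BD24].

The constructions of Section I make sense algebraically for the flat connection in which the fields $z_i\partial_i$ are parallel. In particular, $\sigma_1$ and $\sigma_2$ are defined, with $K=0$ and $\eta=0$.

Let $\mathfrak d_1$ be the subalgebra of fields vanishing at $\mathbf 1=(1,\dots,1)$. Let $\mathfrak p_k$ consist of the fields $\sum g_i\partial_i$ whose coefficients are polynomials vanishing to order at least $k$ at $\mathbf 1$. Put $\mathfrak p=\mathfrak p_1$. Its completion is $L_0$, and
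$$H^\bullet(\mathfrak p,E_j)=H_c^\bullet(L_0,E_j),$$
because both sides are computed by the cochains invariant under $e=\sum(z_i-1)\partial_i$. By Theorem III.1, these spaces vanish in degrees less than $j$.

**Lemma A.1.** *For $j\ge2$ and $q\le2$, the restriction map $H^q(\mathfrak d_1,E_j)\to H^q(\mathfrak p,E_j)$ is injective.*

**Proof.** Put $Q=\mathfrak d_1/\mathfrak p$ and $S=E_j^*$. In the Hochschild–Serre spectral sequence of the subalgebra $\mathfrak p$, the term $E_1^{r,s}$ is dual to $H_s(\mathfrak p,\Lambda^rQ\otimes S)$. We must show that it vanishes for $(r,s)=(1,0),(2,0),(1,1)$.

Put $f=z_1\cdots z_N$. A finite-dimensional subspace $Q_0\subseteq Q$ is annihilated by $f^m\mathfrak p$ for large $m$. On the other hand, $f^me$ acts on $S$ by $-j$. This settles the case $s=0$.

Now let $\zeta\in\mathfrak p\otimes Q_0\otimes S$ be a $1$-cycle. With $m$ as above, consider the subalgebra $\mathfrak b=f^{2m}\mathfrak p$. The element $f^{2m+1}e$ acts trivially on homology, annihilates $Q_0$, acts by $-j$ on $S$, and maps $\mathfrak p$ into $\mathfrak b$. Hence $j\zeta$ is homologous to a cycle in $\mathfrak b\otimes Q_0\otimes S$.

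The map $\mathfrak b\to\mathfrak p/\mathfrak p_4$ is onto, with kernel $f^{2m}\mathfrak p_4$. The space $H_1(\mathfrak p/\mathfrak p_4,S)$ is a quotient of $H_1(\mathfrak p,S)=0$. So our cycle is homologous to an element of $f^{2m}\mathfrak p_4\otimes Q_0\otimes S$.

Finally, the identity
$$[g\partial_i,hz_i\partial_i]-[gz_i\partial_i,h\partial_i]=2gh\,\partial_i$$
shows that $f^{2m}\mathfrak p_4\subseteq[f^m\mathfrak p_2,f^m\mathfrak p_2]$. As $f^m\mathfrak p_2$ annihilates $Q_0\otimes S$, every such element is a boundary. ∎

**Theorem A.2.** *We have*
$$H^2(\mathfrak d,\Omega^1/dA)=H^3(\Omega)\oplus\mathbb C[\sigma_1]\oplus\mathbb C[\sigma_2],$$
*and this space has dimension $\binom N3+2$.*

**Proof.** Let $\mathfrak h$ be the span of the $z_i\partial_i$, so that $\mathfrak d=\mathfrak h\oplus\mathfrak d_1$. A cochain in $C^\bullet(\mathfrak d,\Omega^j)$ is a pointwise finite sum of $\mathfrak h$-weight vectors. Cartan's formula contracts the part of non-zero weight, so the invariant cochains compute the cohomology.

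Evaluation at $\mathbf 1$ identifies the invariant $q$-cochains with $\operatorname{Hom}(\Lambda^q\mathfrak d,E_j)$. It follows that they form the tensor product of the exterior algebra on the cocycles $dz_i/z_i\in C^1(\mathfrak d,A)$ with the relative complex $C^\bullet(\mathfrak d,\mathfrak h,\Omega^j)$. Restriction and evaluation identify the latter with $C^\bullet(\mathfrak d_1,E_j)$. Hence
$$H^\bullet(\mathfrak d,\Omega^j)\cong\Lambda\mathfrak h^*\otimes H^\bullet(\mathfrak d_1,E_j).$$
By Lemma A.1, $H^q(\mathfrak d,\Omega^j)=0$ for $q\le1$ and $j\ge2$, and $H^2(\mathfrak d,\Omega^2)$ embeds into $\mathbb C\psi_1^2\oplus\mathbb C\psi_2$. The graded pieces of $F^2$ are the complexes $C^{\bullet-j}(\mathfrak d,\Omega^j)$, $j\ge2$. Consequently $H^3(F^2)=0$, and $H^4(F^2)$ embeds into $\mathbb C\psi_1^2\oplus\mathbb C\psi_2$.

As in Lemma I.2, there is an exact sequence
$$0\to F^2\to C^\bullet(\mathfrak d,\Omega/\tau_1\Omega)\to C^{\bullet-1}(\mathfrak d,\Omega^1/dA)\to0,$$
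with the trivial action in the middle term. For $N\ge2$, the algebra $\mathfrak d$ is perfect and has no non-trivial central extensions [RSS90]. The third cohomology of the middle term is therefore $H^3(\Omega)$, and we get an exact sequence
$$0\to H^3(\Omega)\to H^2(\mathfrak d,\Omega^1/dA)\to\mathbb C\psi_1^2\oplus\mathbb C\psi_2 .$$
Since $d(u_1c_1)=c_1^2$ and $du_2=c_2$, Step 1 of Lemma III.2 shows that $[\sigma_1]$ and $[\sigma_2]$ map to non-zero multiples of $\psi_1^2$ and $\psi_2$. ∎

## References

[Beg87] Beggs, E. J., *The de Rham complex on infinite dimensional manifolds*, Quart. J. Math. Oxford **38** (1987), 131–154.

[BD24] Billig, Y., and K. Dykes, *Gelfand–Fuks cohomology of vector fields on algebraic varieties*, arXiv:2410.20316.

[BN08] Billig, Y., and K.-H. Neeb, *On the cohomology of vector fields on parallelizable manifolds*, Ann. Inst. Fourier **58** (2008), 1937–1982. Numbering as in arXiv:0705.3382.

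[BS77] Bott, R., and G. Segal, *The cohomology of the vector fields on a manifold*, Topology **16** (1977), 285–298.

[BT82] Bott, R., and L. W. Tu, "Differential Forms in Algebraic Topology," Springer, 1982.

[Br07] Bressler, P., *The first Pontryagin class*, Compos. Math. **143** (2007), 1127–1163.

[dWL83] de Wilde, M., and P. Lecomte, *Cohomology of the Lie algebra of smooth vector fields of a manifold, associated to the Lie derivative of smooth forms*, J. Math. Pures Appl. **62** (1983), 197–214.

[Dz96] Dzhumadil'daev, A., *Virasoro type Lie algebras and deformations*, Z. Phys. C **72** (1996), 509–517.

[EM94] Eswara Rao, S., and R. V. Moody, *Vertex representations for $n$-toroidal Lie algebras and a generalization of the Virasoro algebra*, Comm. Math. Phys. **159** (1994), 239–264.

[FHT01] Félix, Y., S. Halperin, and J.-C. Thomas, "Rational Homotopy Theory," Springer, 2001.

[Fu86] Fuks, D. B., "Cohomology of Infinite-Dimensional Lie Algebras," Consultants Bureau, 1986.

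[GF70] Gelfand, I. M., and D. B. Fuks, *Cohomology of the Lie algebra of vector fields with nontrivial coefficients*, Funct. Anal. Appl. **4** (1970), 181–192.

[GW26] Gui, Z., and B. R. Williams, *Higher-dimensional Virasoro algebras*, arXiv:2608.04965.

[Hae76] Haefliger, A., *Sur la cohomologie de l'algèbre de Lie des champs de vecteurs*, Ann. Sci. École Norm. Sup. **9** (1976), 503–532.

[HK18] Hennion, B., and M. Kapranov, *Gelfand–Fuchs cohomology in algebraic geometry and factorization algebras*, arXiv:1811.05032.

[L99] Larsson, T. A., *Lowest-energy representations of non-centrally extended diffeomorphism algebras*, Comm. Math. Phys. **201** (1999), 461–470.

[Mi22] Miaskiwskyi, L., *A local-to-global analysis of Gelfand–Fuks cohomology*, arXiv:2202.09666.

[Ne06] Neeb, K.-H., *Lie algebra extensions and higher order cocycles*, J. Geom. Symmetry Phys. **5** (2006), 48–74.

[RSS90] Ramos, E., C.-H. Sah, and R. E. Shrock, *Algebras of diffeomorphisms of the $N$-torus*, J. Math. Phys. **31** (1990), 1805–1816.

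[Tsu81] Tsujishita, T., "Continuous Cohomology of the Lie Algebra of Vector Fields," Mem. Amer. Math. Soc. **34**, no. 253, 1981.

[Wi24] Williams, B. R., *The local cohomology of vector fields*, arXiv:2405.05174.
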